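\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\exd}{\mathrm d}
\newcommand{\s}{\mathrm s}
\newcommand{\ttt}{\mathrm t}
\newcommand{\wt}{\widetilde}

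\title[The octonionic Hopf groupoid from Hermitian matrices]{The minimal Lie groupoid of the octonionic\\ Hopf foliation from Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nahari and Strobl constructed a $32$-dimensional Lie groupoid whose orbits are the leaves of the octonionic Hopf decomposition of $\R^{16}$. They showed that it induces the largest singular foliation with these leaves, extended its Lie algebroid to a universal Lie $3$-algebroid, and deduced that no smaller groupoid induces this foliation.

We give short proofs of these results, using the Hermitian matrix $zz^\dagger$ attached to a point $z\in\OO^2$. The groupoid is cut out of a trivial groupoid by an affine equation, and its minimality is read off from $2$-jets. Four short identities and a dimension count replace the computer algebra of the original proof.

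We also reprove their two theorems on Riemannian properties of the leaves. The one on module singular Riemannian foliations is extended from the real analytic to the smooth setting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each of the four normed division algebras has a Hopf fibration. In the three associative cases, the fibers are orbits of the group of elements of norm one. For the octonions $\OO$ there is no such group, and one starts instead from the \emph{octonionic lines}
\[
l_m=\{(x,mx): x\in\OO\}\quad(m\in\OO),\qquad l_\infty=\{0\}\times\OO
\]
in the Euclidean space $V=\OO^2\cong\R^{16}$. Every nonzero point lies on exactly one of them.

\begin{deff}
The leaves of the \emph{octonionic Hopf decomposition} $\cL_{OH}$ are the origin and the $7$-spheres in which these lines meet the spheres centered at the origin.
\end{deff}

No isometric group action has these leaves as its orbits \cite{GWZ86,L93}. Nahari and Strobl \cite{NS} found a Lie groupoid that does. To write it down, attach to $z=(x,y)\in V$ the matrix
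\[
A_z=zz^\dagger=\begin{pmatrix}\|x\|^2&x\bar y\\ y\bar x&\|y\|^2\end{pmatrix},
\]
which acts on $V$ by left multiplication.

\begin{deff}\label{defG}
For $g=(w,z)\in V\times V$ put
\[
\lambda(g)=\sqrt{1+2\la z,w\ra+\la A_zw,w\ra}\,.
\]
On $\cG=\{g:\lambda(g)\neq0\}$ define source, target, units, product and inverse by
\begin{gather*}
\s(g)=z,\qquad \ttt(g)=\frac{z+A_zw}{\lambda(g)},\qquad 1_z=(0,z),\\
(w',\ttt(g))\cdot g=(w+\lambda(g)w',z),\qquad g^{-1}=\big(-w/\lambda(g),\ttt(g)\big).
\end{gather*}
\end{deff}

With $w=(F,G)$ these are the formulas of \cite{NS}. By a \emph{singular foliation} we mean an involutive, locally finitely generated sheaf of modules of vector fields, which may be polynomial, real analytic or smooth \cite{AS09,LLS20}. A Lie algebroid \emph{induces} the singular foliation formed by the anchors of its sections. A Lie groupoid induces that of its Lie algebroid. The following two theorems make up the main result of \cite{NS}.

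\begin{theoremint}\label{thm1}
\textup{(a)} $\cG\Rightarrow V$ is a $\mathrm G_2$-equivariant Lie groupoid with orbit decomposition $\cL_{OH}$. Its Lie algebroid $E_0$ is trivial of rank $16$ as a vector bundle and has polynomial structure functions.

\textup{(b)} Let $\cF_{OH}$ be the singular foliation induced by $\cG$. Every Lie algebroid inducing $\cF_{OH}$ has rank at least $16$, and every Lie groupoid inducing it has dimension at least $32=\dim\cG$.
\end{theoremint}

\begin{theoremint}\label{thm2}
The following hold in the polynomial, real analytic and smooth settings.

\textup{(a)} $\cF_{OH}$ consists of all vector fields tangent to $\cL_{OH}$. It therefore contains every singular foliation with these leaves.

\textup{(b)} $E_0$ extends to a universal Lie $3$-algebroid of $\cF_{OH}$ with ranks $16,10,1$. It is minimal at the origin and has minimal length.
\end{theoremint}

The same paper contains two results on the Riemannian geometry of $\cL_{OH}$. The second was proved there only in the real analytic setting. In the smooth setting it is, to our knowledge, new. It gives a negative answer to the question in \cite{NS} of whether the leaves of a singular Riemannian foliation always come from a module singular Riemannian foliation.

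\begin{theoremint}\label{thm3}
No singular foliation with leaves $\cL_{OH}$ is Hausdorff Morita equivalent to a singular foliation on a Riemannian manifold whose leaves are locally the orbits of an isometric action.
\end{theoremint}

\begin{theoremint}\label{thm4}
For the standard metric, $\cL_{OH}$ is a singular Riemannian foliation in Molino's sense. However, no smooth or real analytic singular foliation with these leaves is a module singular Riemannian foliation.
\end{theoremint}

Our proofs differ from those of \cite{NS} as follows.
\begin{itemize}
\item The groupoid axioms were checked there one by one, in components. Here they are inherited from a trivial groupoid.
\item Minimality was deduced from the universal Lie $\infty$-algebroid. Here it is a count of $2$-jets, independent of Theorem \ref{thm2}.
\item Maximality and the resolution of $\cF_{OH}$ rested on a Macaulay2 computation and on Malgrange's flatness theorem. Here they follow from Lemma \ref{kill}, a dimension count and Borel's lemma.
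\item The Jacobi identities took several pages. Here the longest one holds because a skew endomorphism cannot have rank one.
\end{itemize}
We use no result of \cite{NS}, no Moufang identity and no classification of group actions.

Several ingredients are known. The identities of Section \ref{ident} are the octonionic form of spinor algebra in ten dimensions \cite{S84,B02}. The vector fields generating $\cF_{OH}$, their brackets and the relations among them occur in the work of Berkovits \cite{B90} and Cederwall \cite{C92} on twistors; see \cite{C25} for an account in terms of $zz^\dagger$. The complex \eqref{complex} is a real form of the resolution of the ten-dimensional spinor variety \cite{CR02,M17}, without its last map. We prove its exactness directly, by the method of the acyclicity lemma of Peskine and Szpiro \cite{PS73}. Recently, de Melo, Ribeiro dos Santos and Struchiner \cite{MRS26} proved that the tangent fields of any infinitesimally closed singular Riemannian foliation are locally finitely generated. Theorem \ref{thm2} requires, beyond this, explicit generators and relations.

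\emph{Section \ref{sec2}} collects the algebra we need, and \emph{Section \ref{sec3}} proves Theorem \ref{thm1}. \emph{Section \ref{sec4}} resolves $\cF_{OH}$ and derives Theorems \ref{thm2}(a) and \ref{thm3}. Theorem \ref{thm4} is the subject of \emph{Section \ref{sec5}}, and Theorem \ref{thm2}(b) that of \emph{Section \ref{sec6}}.

\section{Hermitian matrices and octonionic lines}\label{sec2}

\subsection{Basic identities}\label{ident}
We need only the following standard properties of $\OO$ \cite{B02}:
\[
\overline{ab}=\bar b\,\bar a,\qquad \bar a(ab)=(ba)\bar a=\|a\|^2b,\qquad \la ab,c\ra=\la b,\bar ac\ra=\la a,c\bar b\ra .
\]
Let $\hh\cong\R^{10}$ be the space of Hermitian $2\times2$ matrices over $\OO$. For $M,M'\in\hh$ write
\[
M=\begin{pmatrix}\mu&a\\ \bar a&\nu\end{pmatrix},\qquad
\wt M=\begin{pmatrix}\nu&-a\\ -\bar a&\mu\end{pmatrix},\qquad
B(M,M')=\mu\nu'+\mu'\nu-2\la a,a'\ra .
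\]
The form $B$ is symmetric and nondegenerate. Each $M$ acts on $V$ as a symmetric real-linear operator. \emph{Products of matrices always mean composition of operators}, so they are associative. Polarizing $M\wt M=\wt MM=\mu\nu-\|a\|^2$ gives
\begin{equation}\label{cliff}
M\wt N+N\wt M=\wt MN+\wt NM=B(M,N).
\end{equation}

We abbreviate $A=A_z$ and $q_N=\la Nz,z\ra$. Let $J=J_z\colon V\to\hh$ be the differential of the quadratic map $z\mapsto\wt A_z$, so that $Jz=2\wt A$. The two identities on the left below are immediate from the definitions, and those on the right are their derivatives:
\begin{align}
B(\wt A,N)&=q_N,& B(Ju,N)&=2\la Nz,u\ra,\label{pair}\\
\wt Az&=0,& (Ju)z&=-\wt Au.\label{null}
\end{align}
Finally, \eqref{cliff} with $M=\wt A$ reads
\begin{equation}\label{homot}
NA+\wt A\wt N=AN+\wt N\wt A=q_N .
\end{equation}

\subsection{The leaves}

\begin{lemma}\label{proj}
For $z\neq0$, the operator $A_z$ is $\|z\|^2$ times the orthogonal projection onto the octonionic line through $z$.
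\end{lemma}

\begin{proof}
This is clear on $l_\infty$. If $z=(x,mx)$, then $y\bar x=\|x\|^2m$, so
\[
A_z(u,v)=\|x\|^2\big(u+\bar mv,\;m(u+\bar mv)\big).
\]
Thus the symmetric operator $A_z$ takes values in $l_m$, and on $l_m$ it is multiplication by $\|x\|^2(1+\|m\|^2)=\|z\|^2$.
\end{proof}

\begin{cor}\label{leaves}
The leaves of $\cL_{OH}$ are the fibers of $z\mapsto A_z$. The operator
\[
\rho_zw:=A_zw-\la z,w\ra z
\]
is $\|z\|^2$ times the orthogonal projection onto the tangent space of the leaf at $z$.
\end{cor}

\section{The Lie groupoid and its minimality}\label{sec3}

\subsection{The groupoid and its Lie algebroid}
Lemma \ref{proj} gives $A_zz=\|z\|^2z$ and $A_z^2=\|z\|^2A_z$. Hence
\begin{equation}\label{norm}
\|z+A_zw\|^2=\|z\|^2\big(1+2\la z,w\ra+\la A_zw,w\ra\big).
\end{equation}
In particular, the square root in Definition \ref{defG} is real.

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(a)}]
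Let $\mathrm{Aff}=V\times\R_{>0}$ be the group with product $(w',c')(w,c)=(w+cw',cc')$. Consider the trivial groupoid $V\times\mathrm{Aff}\times V$, in which $(z'',k',z')(z',k,z)=(z'',k'k,z)$. Let $\cH$ be the set of its arrows $(z',(w,c),z)$ such that
\[
A_{z'}=A_z,\qquad cz'=z+A_zw,\qquad c=1\ \text{ if } z=0 .
\]
This is a subgroupoid containing all units. Indeed, composable arrows of $\cH$ share one matrix $A$, and the middle equation passes to products and inverses:
\[
cc'z''=c(z'+Aw')=z+A(w+cw'),\qquad c^{-1}z=z'+A(-w/c).
\]

For an arrow of $\cH$ we have $\|z'\|=\|z\|$, so \eqref{norm} forces $c=\lambda(w,z)$ and $z'=\ttt(w,z)$. Conversely, let $g=(w,z)\in\cG$. Then $\ttt(g)$ lies on a common line with $z$ by Lemma \ref{proj}, and has norm $\|z\|$ by \eqref{norm}. So $(\ttt(g),(w,\lambda(g)),z)\in\cH$. Forgetting $z'$ and $c$ is therefore a bijection $\cH\to\cG$, and it turns the operations of $\cH$ into those of Definition \ref{defG}. These are smooth on the open set $\cG\subset V\times V$. The source is a submersion, and so is the target, which differs from it by the inversion. Thus $\cG$ is a Lie groupoid.

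Arrows preserve $A_z$, so each orbit lies in a leaf. If $z'$ is in the leaf of $z\neq0$, then $c=1$ and $w=(z'-z)/\|z\|^2$ give an arrow from $z$ to $z'$. Hence the orbits are the leaves.

If an orthogonal map $k$ permutes the octonionic lines, then $A_{kz}=kA_zk^{-1}$ by Lemma \ref{proj}, so $(w,z)\mapsto(kw,kz)$ is an automorphism of $\cG$. This applies to $\mathrm G_2=\mathrm{Aut}(\OO)$, and even to the full symmetry group $\mathrm{Spin}(9)$ of the Hopf fibration \cite{GWZ86}.

The Lie algebroid is $E_0=V\times V$. The derivative of $\lambda$ at $1_z$ in the direction $w$ is $\theta(w):=\la z,w\ra$. The right-invariant extension of a constant section $w$ is $\lambda\,\partial_w$. So the anchor, and the bracket of constant sections, are
\begin{equation}\label{algebroid}
\rho(w)=Aw-\theta(w)z,\qquad [w,w']=\theta(w)w'-\theta(w')w .\qedhere
\end{equation}
\end{proof}

\subsection{Minimality}

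\begin{proof}[Proof of Theorem \ref{thm1}\textup{(b)}]
Since $\rho_z$ is homogeneous quadratic in $z$, the $2$-jet at the origin of $\rho(\sigma)$, for a section $\sigma$, is the field $z\mapsto\rho_z(\sigma(0))$. This field is nonzero if $w=\sigma(0)\neq0$, because $\rho_zw=\|z\|^2w$ for all $z\perp w$ on the octonionic line through $w$. So the $2$-jets at $0$ of elements of $\cF_{OH}$ form a space of dimension $16$.

Suppose that $X_1,\dots,X_r$ generate $\cF_{OH}$ near $0$. They vanish to second order, so $j^2_0(\sum f_iX_i)=\sum f_i(0)\,j^2_0X_i$, and hence $r\geq16$. Apply this to the anchors of a local frame of any Lie algebroid inducing $\cF_{OH}$. The dimension of a Lie groupoid over $V$ is $16$ plus the rank of its Lie algebroid.
\end{proof}

\begin{rem}
The bound concerns the module $\cF_{OH}$. It fails if only the leaves are prescribed, as the following example shows; we do not use it elsewhere. On $V\setminus\{0\}$, let $T$ be the tangent bundle of the leaves and $l\cong T\oplus\R$ the bundle of octonionic lines. As $l$ is constant along leaves, there is a semidirect product Lie algebroid $T\ltimes l$ of rank $15$. Over $S^{15}$, the clutching class of $T\oplus T\oplus\R$ is twice an element of $\pi_{14}(\mathrm{SO}(15))\cong\mathbb Z/2$ \cite{K60}, so this bundle is trivial. Extend a frame by dilations, and multiply anchor and bracket by the leafwise constant function $e^{-1/\|z\|^2}$. The result extends to a smooth Lie algebroid of rank $15$ on $V$ with leaves $\cL_{OH}$.
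\end{rem}

\section{The singular foliation: maximality and non-homogeneity}\label{sec4}

\subsection{Resolution and maximality}
Let $P$ be the ring of real polynomials on $V$. For a commutative $P$-algebra $R$, consider the sequence
\begin{equation}\label{complex}
C(R)\colon\quad 0\to R\xrightarrow{\ \exd\ }R\otimes\hh\xrightarrow{\ \exd\ }R\otimes V\xrightarrow{\ \rho\ }R\otimes V\xrightarrow{\ J\ }R\otimes\hh ,
\end{equation}
placed in degrees $4,3,2,1,0$, where $\exd\eta=-\eta\wt A$ and $\exd M=Mz$. The identities of Section \ref{ident} are polynomial, so they remain valid over $R$.

The sequence is a complex. First, $\exd\exd=0$ by \eqref{null}. Next, $\rho(Mz)=(AM-q_M)z=-\wt M\wt Az=0$ by \eqref{homot}. Finally, $J\rho=0$ by Corollary \ref{leaves}.

\begin{prop}\label{exact}
$C(R)$ is exact in positive degrees if $R=P$, and if $R$ is the ring of real analytic or of smooth functions on an open set $U\subset V$.
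\end{prop}

Let $I\subset P$ be the ideal generated by the quadrics $q_N$, $N\in\hh$. It contains $\|z\|^2$ and the eight components of $x\bar y$. We prepare the proof with two lemmas.

\begin{lemma}\label{kill}
For every $R$ and every $k\geq1$, the ideal $I$ annihilates $H_k(C(R))$.
\end{lemma}

\begin{proof}
Fix $N\in\hh$. We show that $q_N$ times a cycle is a boundary.

If $Ju=0$, then $\wt Au=0$ by \eqref{null} and $\la z,Nu\ra=0$ by \eqref{pair}. So \eqref{homot} gives
\[
q_Nu=ANu=\rho(Nu).
\]

If $\rho w=0$, then $Aw=\theta(w)z$. So \eqref{homot} and \eqref{null} give
\[
q_Nw=NAw+\wt A\wt Nw=\exd\big(\theta(w)N-J(\wt Nw)\big).
\]

If $Mz=0$, then $\wt MKz=B(M,K)z$ for all $K\in\hh$, by \eqref{cliff}. Hence
\[
q_NB(M,K)=\la Nz,\wt MKz\ra=\la\wt MNz,Kz\ra=B(M,N)\,B(\wt A,K).
\]
As $B$ is nondegenerate, $q_NM=B(M,N)\wt A$, which is a boundary.

If $\eta\wt A=0$, then $q_N\eta=B(\eta\wt A,N)=0$.
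\end{proof}

\begin{lemma}\label{regular}
The ideal $I$ contains a regular sequence $f_1,\dots,f_4$.
\end{lemma}

\begin{proof}
Extend all operations complex linearly to $\OO\otimes\C$, and consider the equation $x\bar y=0$. For fixed $x\neq0$, its solutions $y$ form a linear subspace of $\C^8$. This subspace is isotropic, since $\la y,y\ra x=(x\bar y)y=0$, so its dimension is at most $4$. The solutions with $x=0$ have dimension $8$. The zero set of $I$ in $\C^{16}$ therefore has dimension at most $12$, and $I$ has height at least $4$. In a polynomial ring over a field, a proper ideal of height $h$ contains a regular sequence of length $h$ \cite[Section 2.1]{BH93}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
\emph{Polynomials.} Put $P_j=P/(f_1,\dots,f_j)$, with $P_0=P$. For $0\le j\leq3$ the sequence
\[
0\to C(P_j)\xrightarrow{\ f_{j+1}\ }C(P_j)\to C(P_{j+1})\to0
\]
is exact. By Lemma \ref{kill}, $f_{j+1}$ acts as zero on $H_k(C(P_j))$ for $k\geq1$. So the connecting map $H_{k+1}(C(P_{j+1}))\to H_k(C(P_j))$ is onto. Consequently $H_k(C(P))$ is a quotient of $H_{k+4}(C(P_4))$, which vanishes because the complex stops in degree $4$.

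\emph{Smooth functions.} Write $\partial$ for the differential of \eqref{complex}, and let $c$ be a cycle of positive degree. Suppose that $0\in U$. Each map in \eqref{complex} is homogeneous, so each homogeneous part of the Taylor series of $c$ at $0$ is a polynomial cycle. It is thus the boundary of a homogeneous polynomial chain. By Borel's lemma, the formal sum of these chains is the Taylor series of a smooth $b$. Then $c-\partial b$ vanishes to infinite order at $0$. If $0\notin U$, take $b=0$. In both cases $c'=(c-\partial b)/\|z\|^2$ is a smooth cycle, and $c-\partial b=\|z\|^2c'$ is a boundary by Lemma \ref{kill}.

\emph{Real analytic functions.} The stalks of the sheaf $\cO$ of analytic functions are flat over $P$, so the complex of sheaves is exact in positive degrees. By Cartan's Theorem B, $H^i(U,\cO)=0$ for all open $U$ and $i>0$ \cite{C57,G58}. Working from the left end of \eqref{complex}, the sheaves of cycles then have no higher cohomology either. So the sections over $U$ form an exact sequence too.
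\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(a)}]
The elements of $\cF_{OH}$ are tangent to the leaves. Conversely, let $u$ be a tangent vector field. The function $\wt A$ is constant on leaves, so $Ju=0$. By Proposition \ref{exact}, $u$ lies in the image of $\rho$.
\end{proof}

Since $\rho$ is quadratic, we obtain:

\begin{cor}\label{onejet}
A smooth vector field defined near $0$ and tangent to $\cL_{OH}$ has zero $1$-jet at $0$.
\end{cor}

\subsection{Non-homogeneity}
Foliated manifolds $(V,\cF_0)$ and $(Q,\cF)$ are \emph{Hausdorff Morita equivalent} if there are surjective submersions $\pi_0\colon W\to V$ and $\pi\colon W\to Q$ with connected fibers such that $\pi_0^{-1}\cF_0=\pi^{-1}\cF$ \cite{GZ19}. The tangent spaces of such a pullback are the preimages of those of the original foliation. Thus $\pi_0$ and $\pi$ induce isomorphisms between the normal spaces of the leaves. As in \cite{NS}, we pass to a normal slice.

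\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that such an equivalence exists, where $\cF_0$ has leaves $\cL_{OH}$ and the leaves of $\cF$ are locally orbits of isometries. Choose $n\in\pi_0^{-1}(0)$, put $p=\pi(n)$, and take a local section $\sigma$ of $\pi$ with $\sigma(p)=n$. The differential of $\phi=\pi_0\circ\sigma$ preserves tangency to leaves and induces isomorphisms of normal spaces.

Let $S$ be the image under $\exp_p$ of a small ball in the normal space at $p$. Then $\phi|_S$ is a diffeomorphism onto a neighborhood of $0$. The leaf through $p$ has codimension $16$, and the leaves through the other points of $S$ have codimension $9$.

Let $\mathfrak g$ be a finite-dimensional space of Killing fields spanning the tangent spaces of the leaves near $p$. If $X\in\mathfrak g$ vanishes at $p$, then its flow is linear in normal coordinates and preserves the normal space at $p$. So $X$ restricts to a linear field on $S$. Its image under $\phi|_S$ is tangent to $\cL_{OH}$, and Corollary \ref{onejet} gives $X|_S=0$. Hence evaluation of $\mathfrak g$ at any point of $S$ has rank at most its rank at $p$. This contradicts the codimensions found above.
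\end{proof}

\section{\texorpdfstring{$\cL_{OH}$}{LOH} as a singular Riemannian foliation}\label{sec5}

Molino's condition \cite{M88} is that a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. A singular foliation $\cF$ is a \emph{module singular Riemannian foliation} for a metric $g$ if $\cL_Xg\in\Omega^1\odot g_\flat(\cF)$ for all $X\in\cF$ \cite{NS22}. To rule this out, we adapt the classical proof that a Killing field is determined by its $1$-jet at a point.

\begin{proof}[Proof of Theorem \ref{thm4}]
By Corollary \ref{leaves}, a vector $v$ is orthogonal to the leaf at $z$ if and only if
\[
\beta(z,v):=\la\rho_zv,v\ra=B(\wt A_v,A_z)-\la z,v\ra^2
\]
vanishes. This expression is symmetric in $z$ and $v$. Since $\rho_vv=0$, we get $\beta(z+\tau v,v)=\la\rho_v(z+\tau v),z+\tau v\ra=\beta(z,v)$ for all $\tau$. This is Molino's condition.

Now suppose that $\cF$ is a module singular Riemannian foliation with leaves $\cL_{OH}$. Let $X^1,\dots,X^r$ generate $\cF$ on a ball around $0$. On a possibly smaller ball, the functions $S^a_{ij}=\partial_iX^a_j+\partial_jX^a_i$ are linear combinations of the $X^b_k$ with smooth coefficients. The identity
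\[
2\,\partial_i\partial_jX^a_k=\partial_iS^a_{jk}+\partial_jS^a_{ik}-\partial_kS^a_{ij}
\]
then expresses all second derivatives of the generators linearly through their $1$-jets. So along each ray from $0$, the vector $(X^a_k,\partial_jX^a_k)_{a,j,k}$ solves a homogeneous linear ordinary differential equation. Its initial value is zero by Corollary \ref{onejet}. Hence $\cF$ vanishes near $0$, which is impossible because the nonzero leaves have dimension $7$.
\end{proof}

\section{The universal Lie \texorpdfstring{$3$}{3}-algebroid}\label{sec6}

\subsection{Definitions}
Consider a complex of vector bundles $E_{-2}\xrightarrow{\exd}E_{-1}\xrightarrow{\exd}E_0$ with an anchor $\rho$ on $E_0$ such that $\rho\exd=0$. Extend $\rho$ by zero to the other degrees. A graded skew-symmetric bracket of degree zero on sections makes this a \emph{dg-Lie algebroid} if it satisfies the Leibniz rule $[a,fb]=f[a,b]+(\rho(a)f)b$ and
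\begin{align}
\exd[a,b]&=[\exd a,b]+(-1)^{|a|}[a,\exd b],\label{der}\\
[a,[b,c]]&=[[a,b],c]+(-1)^{|a||b|}[b,[a,c]].\label{jac}
\end{align}
This is a Lie $3$-algebroid without higher brackets. It is \emph{universal} for a singular foliation if its complex of sections resolves that foliation, and \emph{minimal} at a point if $\exd$ vanishes there \cite{LLS20}.

\subsection{The brackets}
Let $E_{-1}$ and $E_{-2}$ be the trivial bundles with fibers $\hh$ and $\R$, and let $\exd$ be as in \eqref{complex}. For constant sections $w$ of $E_0$, $M,N$ of $E_{-1}$ and $\eta$ of $E_{-2}$, we supplement \eqref{algebroid} by
\[
[w,M]=J(\wt Mw),\qquad [w,\eta]=2\theta(w)\eta,\qquad [M,N]=-2B(M,N),
\]
and extend by the Leibniz rule. Written out in components, these are the brackets of \cite{NS}.

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(b)}]
We have $\rho\exd=0$, and $\rho$ preserves brackets on $E_0$. So the defects in \eqref{der} and \eqref{jac} are tensorial, and it suffices to test constant sections. Cases not listed below are trivial for degree reasons.

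\emph{Step 1: Equation \eqref{der}.} Using \eqref{cliff}--\eqref{homot}, $J\rho=0$ and $Jz=2\wt A$, we find
\begin{align*}
[w,\exd M]&=M\rho(w)+\theta(w)Mz-q_Mw=(MA-q_M)w=-\wt A\wt Mw=\exd[w,M],\\
[w,\exd\eta]&=-\eta\,J(\rho(w)+Aw)=-2\theta(w)\eta\wt A=\exd[w,\eta],\\
[\exd M,N]-[M,\exd N]&=J(\wt NMz+\wt MNz)=2B(M,N)\wt A=\exd[M,N],\\
[\exd M,\eta]-[M,\exd\eta]&=2q_M\eta-2B(M,\wt A)\eta=0 .
\end{align*}

\emph{Step 2: Equation \eqref{jac}.} It holds on the Lie algebroid $E_0$. For $(w,M,N)$, equations \eqref{pair} and \eqref{cliff} give
\[
[[w,M],N]+[M,[w,N]]=-4\la(\wt MN+\wt NM)z,w\ra=-4\theta(w)B(M,N)=[w,[M,N]].
\]
It remains to show that the bundle endomorphism
\[
\Omega=[w,[w',\cdot\,]]-[w',[w,\cdot\,]]-[[w,w'],\cdot\,]
\]
vanishes on $E_{-2}$ and on $E_{-1}$. On $E_{-2}$ it is multiplication by
\[
2\la\rho(w),w'\ra-2\la\rho(w'),w\ra-2\theta([w,w']).
\]
This is zero, because $\rho_z$ is symmetric and $\theta([w,w'])=0$.

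By the identities already proved, $\Omega$ commutes with $\exd$ and is a derivation of the bracket $E_{-1}\times E_{-1}\to E_{-2}$. Since it vanishes on $E_0$ and $E_{-2}$, its restriction to $E_{-1}$ takes values in $\ker\exd$ and is skew for $B$. At a point $z\neq0$, this kernel is the line $\R\wt A_z$, by Lemma \ref{kill} applied to the evaluation $P\to\R$ at $z$. But an endomorphism that is skew for a nondegenerate symmetric form has even rank. So $\Omega=0$ for $z\neq0$, and everywhere by continuity.

\emph{Step 3: Universality and minimality.} By Proposition \ref{exact}, the complex resolves $\cF_{OH}$. Both maps $\exd$ vanish at the origin. Over the local ring at $0$, it follows that $\mathrm{Tor}_i(\cF_{OH},\R)$ has dimension $16,10,1$ for $i=0,1,2$. Any other resolution by vector bundles computes the same groups, so it has at least these ranks and at least this length.
\end{proof}

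\end{document}
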